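\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\sfm}{{\mathsf{m}}}
\newcommand{\sfM}{{\mathsf{M}}}
\newcommand{\sfT}{{\mathsf{T}}}
\newcommand{\wh}{\widehat}
\newcommand{\tb}{\textbf}

\DeclareMathOperator{\Aut}{Aut}
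\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Schreier's property for measure-preserving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A15; Secondary 20F05, 22F50, 37A20}
\keywords{Measure-preserving transformations, Schreier's property, distortion, generic actions, malnormal subgroups, cost}

\begin{abstract}
Following a problem of Schreier in the Scottish Book, many transformation groups have been shown to have the property that each countable subset lies in a finitely generated subgroup. The usual proofs place infinitely many disjoint copies of a space inside the space, which a finite invariant measure forbids.
We prove that the group of measure-preserving transformations of a non-atomic standard probability space has this property nevertheless: any sequence of its elements is given by fixed words in the dyadic odometer and one involution of arbitrarily small support.
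The main step is an approximate extension theorem for generic actions of malnormal subgroups of a free group.
As applications, the group is strongly distorted, and every countable measure-preserving equivalence relation is contained in one of cost $1$ on the same space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A group has \tb{Schreier's property} if each of its countable subsets is contained in a finitely generated subgroup. Schreier asked for uncountable groups of this kind in Problem 111 of the Scottish Book \cite{Scottish}. The property was established by Galvin \cite{Galvin} for infinite symmetric groups, by Calegari--Freedman \cite{CF} for homeomorphism groups of spheres, and by Le Roux--Mann \cite{LRM} for a large class of groups of homeomorphisms and diffeomorphisms of manifolds.

Its quantitative forms, in which the lengths of the words are prescribed in advance, lead to distortion elements \cite{CF, Avila, Militon} and to the boundedness of isometric actions, see de Cornulier's appendix to \cite{CF}. These constructions share a mechanism. The given transformations, or pieces of them, are conjugated into pairwise disjoint sets, assembled there into one transformation, and then recovered one at a time by commutators. If a probability measure is preserved, the first step fails, because conjugation does not change the measure of a support.

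Here we treat the group of all measure-preserving transformations of a non-atomic standard probability space. It is known to be simple \cite{Fathi} and to have the Bergman property and uncountable cofinality \cite{Miller, DHU}. To our knowledge it was open whether it has Schreier's property. We show that it does, with two generators and with words that are independent of the given transformations.

\subsection{Main result}

Let $(X,\mu)$ be a non-atomic standard probability space and let
$$G = \Aut(X,\mu)$$
be the group of its measure-preserving Borel bijections. Sets and maps are identified when they agree almost everywhere. The \tb{support} of $T \in G$ is $\supp T = \{x \,|\, Tx \neq x\}$, and $T$ is an \tb{involution} if $T^2 = \id$.

All such spaces are isomorphic, so we may take $X$ to be the group $\Z_2$ of $2$-adic integers with its Haar measure. The \tb{dyadic odometer} is the transformation $S(x) = x+1$.

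\begin{theo}\label{thm:main}
For every $\varepsilon > 0$ there are group words $v_1, v_2, \dots$ in two letters with the following property. For any sequence $T_1,T_2,\dots$ in $G$ there is an involution $U \in G$ with $\mu(\supp U) < \varepsilon$ such that
$$T_m = v_m(S,U) \quad \text{for all } m \geq 1\,.$$
In particular, every countable subset of $G$ lies in a subgroup of $G$ generated by two elements.
\end{theo}
\noindent The proof is completed in \S\ref{sec:proof_main}.

\subsection{Extending generic actions}

The group $G$ is Polish in its \tb{weak topology}, in which $T_j \to T$ if $\mu(T_jA \triangle TA) \to 0$ for all Borel sets $A$. Topological terms refer to this topology. We also use the bi-invariant \tb{uniform metric}
$$d_u(T,T') = \mu\{x \,|\, Tx \neq T'x\}\,,$$
whose topology is finer and is not separable.

Let $F$ be the free group on $a,b$. A subgroup $H < F$ is \tb{malnormal} if $H \cap g^{-1}Hg = \{1\}$ for all $g \in F \setminus H$. A free basis $h_1,\dots,h_N$ of $H$ identifies the space of actions $\Hom(H,G)$ with $G^N$.

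\begin{theo}\label{thm:extension}
Let $H < F$ be a malnormal subgroup with free basis $h_1,\dots,h_N$. There is a comeager set $\cG \subset \Hom(H,G)$ such that for all $\beta \in \cG$ and $\varepsilon > 0$ there is $\alpha \in \Hom(F,G)$ with
$$d_u\big(\alpha(h_n),\beta(h_n)\big) \leq \varepsilon \quad \text{for } n = 1,\dots,N\,.$$
\end{theo}

The rank $N$ can be arbitrarily large. We will see that the words
\begin{equation}\label{eq:words}
w_n(a,b) = a^{2^n}\, b\, a^{-2^{n+1}}\,, \qquad n = 1,\dots,N\,,
\end{equation}
freely generate a malnormal subgroup. This gives a statement with no genericity assumption.

\begin{coro}\label{cor:compression}
For any $N \geq 1$, $R_1,\dots,R_N \in G$, and $\varepsilon > 0$ there are $A_1,\dots,A_4 \in G$ such that
$$d_u\big(R_n,\, w_n(A_1,A_2)\,w_n(A_3,A_4)^{-1}\big) \leq \varepsilon \quad \text{for } n = 1,\dots,N\,.$$
\end{coro}
\noindent Both statements are proved in \S\ref{sec:proof_extension}.

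\subsection{Overview of the construction}

A transformation can be written in terms of $S$ and of many transformations supported in one small set. This alone does not help, since the measures of the supports of the pieces have a large sum. Corollary \ref{cor:compression} replaces these pieces by four transformations of the same small set, together with error terms whose supports are as small as we please. After this replacement there is room to store the data of all the $T_m$ in disjoint sets.

To prove Theorem \ref{thm:extension} we need to extend, approximately, all the actions of $H$ in some open set, while keeping the action of $F$ near a prescribed one. Coinduction extends an action of $H$ after replacing $X$ by a product of independent copies of $X$, indexed by the cosets of $H$. It gives no control over the resulting action of $F$. We therefore couple finitely many of the copies by means of a Markov chain on the Cayley tree of $F$ that has the prescribed statistics. Malnormality makes this coupling absolutely continuous with respect to the product measure. A weakly small change in the action of $H$ then moves it only slightly in total variation, and this costs an error of small support.

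\subsection{Applications to distortion and cost}

A group is \tb{strongly distorted} if there are integers $k$ and $l_1,l_2,\dots$ such that, for every sequence $(g_m)$ in it, some set of $k$ elements expresses each $g_m$ as a word of length at most $l_m$ \cite{CF, LRM}.

\begin{theo}\label{thm:distortion}
The group $G$ is strongly distorted. Moreover, for any $T \in G$ and any $\varphi \colon \N \to \N$ there are a $2$-generator subgroup containing $T$ and integers $l_m \to \infty$, $k_m > \varphi(l_m)$, such that $T^{k_m}$ has word length at most $l_m$ in this subgroup.
\end{theo}

Let $\cR$ be a Borel equivalence relation on $X$ which has countable classes and preserves $\mu$. Its \tb{cost} \cite{Levitt, Gaboriau} is the infimum of $\sum_j \mu(\operatorname{dom} \phi_j)$ over the countable families of partial Borel bijections $\phi_j$ that generate $\cR$ up to a null set. If the classes are infinite, the cost lies in $[1,\infty]$.

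\begin{theo}\label{thm:cost}
Up to a null set, every such $\cR$ is contained in an ergodic measure-preserving equivalence relation on $X$ with countable classes and cost $1$.
\end{theo}
\noindent These two theorems are deduced in \S\ref{sec:applications}.

\subsection{Relation with previous results}

Every countable group embeds in a $2$-generator group \cite{HNN}, and coinduction \cite{Kechris_global} turns an action of the smaller group into a factor of the restriction of an action of the larger one. This enlarges the space. In Theorem \ref{thm:main} the given transformations themselves belong to the $2$-generator group.

The closest results on $G$ known to us are those of Miller \cite{Miller} and Droste--Holland--Ulbrich \cite{DHU} mentioned above. Strong distortion implies both the Bergman property and uncountable cofinality (see the appendix to \cite{CF}), so Theorem \ref{thm:distortion} recovers them for $G$.

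The extension of generic actions goes back to King's theorem that a generic transformation has roots of all orders \cite{King}. See Melleray \cite{Melleray} for extensions between abelian groups. Our category argument, Lemma \ref{lem:category}, is a version of the lemma of Dougherty used by King; compare the category-preserving maps of Melleray--Tsankov \cite{MT}. For Markov chains over free groups see Bowen \cite{Bowen}. Recovering a single piece from a commutator of two translates is an idea of Neumann--Neumann \cite{NN}, and variants of it appear in \cite{Galvin, Avila, Militon}. The ingredients we believe to be new are the absolutely continuous coupling of \S\ref{subsec:markov} and the use of errors of small support within the category argument.

\subsection{Discussion}

Corollary \ref{cor:compression} has no analogue for permutations of a large finite set with the normalized Hamming distance. Indeed, for $N = 5$ and small $\varepsilon$ there are too few $4$-tuples to approximate all $5$-tuples. The proof uses the fact that $X$ is isomorphic to its own powers.

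Our involution $U$ is only measurable, and we make no claim about continuous or smooth generators. In the presence of continuity Schreier's property can fail. Using spectral invariants of Lagrangian links, Cristofaro-Gardiner--Humili\`ere--Mak--Seyfaddini--Smith \cite{CGHMSS} extended the Calabi homomorphism to the compactly supported area-preserving homeomorphisms of the disk. That group therefore maps onto $\R$. Schreier's property passes to quotients, and $\R$ does not have it, since no finitely generated subgroup of $\R$ contains $\Q$.

\subsection{Overview of the paper}

The classical facts we need are collected in \S\ref{sec:background}. In \S\ref{sec:coinduction} we set up an approximate version of coinduction and construct the coupling. Theorem \ref{thm:extension} is proved in \S\ref{sec:proof_extension}, Theorem \ref{thm:main} in \S\ref{sec:proof_main}, and the applications in \S\ref{sec:applications}.

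\section{Background: measure spaces, Baire category, and free groups}\label{sec:background}

General references are \cite{Kechris_global} for the group $G$ and \cite{Kechris_DST} for Polish spaces.

\subsection{Measure spaces}

We use the following theorem of Rokhlin \cite{Rokhlin}. Let $p \colon (Z,\zeta) \to (E,\nu)$ be a measure-preserving Borel map of standard finite measure spaces, almost all of whose conditional measures are non-atomic. Then there is an isomorphism $Z \simeq E \times [0,1]$ under which $p$ is the projection. The interval always carries Lebesgue measure.

For probability measures $\nu,\nu'$ on the same space we put $\|\nu - \nu'\| = \sup_A |\nu(A) - \nu'(A)|$.

\begin{lemma}\label{lem:matching}
Let $(Y,\lambda)$ be a standard probability space and let $(Z,\zeta)$ be its product with $[0,1]$. Let $p,q \colon Y \to E$ be Borel maps to a standard Borel space, viewed also as maps on $Z$.
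\begin{enumerate}
\item If $Z_1,Z_2 \subset Z$ are Borel sets with $q_*(\zeta|_{Z_1}) = p_*(\zeta|_{Z_2})$, there is a measure-preserving isomorphism $R \colon Z_1 \to Z_2$ with $p \circ R = q$.
\item There is $R \in \Aut(Z,\zeta)$ such that $p \circ R = q$ outside a set of measure at most $\|p_*\lambda - q_*\lambda\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditional measures of $\zeta$ along $q$ are products with Lebesgue measure, hence non-atomic. Those of $\zeta|_{Z_1}$ are their normalized restrictions, so they are non-atomic too. The same holds for $p$ and $Z_2$. By Rokhlin's theorem both $Z_1$ and $Z_2$ are isomorphic over $E$ to $E \times [0,1]$, with the same measure on $E$.

(2) Let $\nu$ be the minimum of the measures $p_*\lambda$ and $q_*\lambda$. Its mass is $1 - \|p_*\lambda - q_*\lambda\|$. Let $f_p,f_q \colon E \to [0,1]$ be its densities with respect to these two measures, and set
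$$Z_1 = \{(y,t) \,|\, t < f_q(q(y))\}\,, \qquad Z_2 = \{(y,t) \,|\, t < f_p(p(y))\}\,.$$
Then $q_*(\zeta|_{Z_1}) = \nu = p_*(\zeta|_{Z_2})$, and (1) defines $R$ on $Z_1$. Extend it by any isomorphism between the complements, which are non-atomic and have equal measure.
\end{proof}

\subsection{The group $G$}

For a Borel set $D \subset X$ of positive measure, $G(D)$ denotes the subgroup of transformations supported in $D$. It is the automorphism group of $D$ with its normalized measure, so results on $G$ apply to it. We write $[x,y] = xyx^{-1}y^{-1}$.

\begin{theo}[Ryzhikov \cite{Ryzhikov_85}, see also \cite{Ryzhikov_93}]\label{thm:three}
Every element of $G$ is a product of three involutions in $G$. \qed
\end{theo}

\begin{lemma}\label{lem:involution}
Every involution $J \in G$ equals $[J',J'']$ for some involutions $J',J''$ supported in $\supp J$.
\end{lemma}

\begin{proof}
Write $\supp J = Y \sqcup JY$ and $Y = Y_1 \sqcup Y_2$ with $\mu(Y_1) = \mu(Y_2)$, and choose an isomorphism $\phi \colon Y_1 \to Y_2$. Let $J'$ equal $J$ on $Y_1 \cup JY_1$. Let $J''$ exchange $Y_1$ with $Y_2$ by $\phi$, and $JY_1$ with $JY_2$ by $J\phi J$. Both are the identity elsewhere. Then $J''J'J''$ equals $J$ on $Y_2 \cup JY_2$ and is the identity elsewhere, so $J = J'J''J'J''$.
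\end{proof}

For $\varepsilon > 0$ let $G_\varepsilon = \{r \in G \,|\, \mu(\supp r) \leq \varepsilon\}$.

\begin{lemma}\label{lem:small_support}
The set $G_\varepsilon$ is closed in $G$, and the elements with $\mu(\supp r) < \varepsilon$ are dense in it.
\end{lemma}

\begin{proof}
The number $\mu(\supp r)$ is the supremum, over finite partitions $\cQ$, of the continuous functions $r \mapsto \sum_{A \in \cQ} \mu(A \setminus r^{-1}A)$. This gives the first claim. For the second, let $r \neq \id$ and let $E \subset \supp r$ have small positive measure. The first return map of $r$ to $X \setminus E$, extended by the identity on $E$, is supported in $\supp r \setminus E$. Its $d_u$-distance to $r$ is at most $2\mu(E)$.
\end{proof}

Given a finite partition $\cP = \{P_k\}_{k \in \Sigma}$ of $X$ into sets of positive measure, the \tb{statistics} of $T \in G$ are the numbers
$$\sfm_{kl}(T) = \mu(P_k \cap T^{-1}P_l)\,, \qquad k,l \in \Sigma\,.$$
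The $k$th row and the $k$th column of this matrix both sum to $\mu(P_k)$.

\begin{lemma}\label{lem:statistics}
For every neighborhood of $\alpha_0 \in \Hom(F,G)$ there are $\cP$ and $\eta > 0$ such that the neighborhood contains all $\alpha$ with
$$|\sfm_{kl}(\alpha(s)) - \sfm_{kl}(\alpha_0(s))| < \eta \quad \text{for all } k,l \in \Sigma,\ s \in \{a,b\}\,.$$
\end{lemma}

\begin{proof}
A basic neighborhood is defined by the smallness of $\mu(\alpha(s)A \triangle \alpha_0(s)A)$ for finitely many sets $A$. Choose $\cP$ so that all these $A$ and $A' = \alpha_0(s)A$ are unions of its atoms. Then
$$\mu\big(\alpha(s)A \triangle A'\big) = 2\big(\mu(A) - \mu(A \cap \alpha(s)^{-1}A')\big)$$
is an affine function of the statistics of $\alpha(s)$ which vanishes at those of $\alpha_0(s)$.
\end{proof}

\subsection{Baire category}

\begin{lemma}\label{lem:category}
Let $\Phi \colon \cE \to \cE'$ be a continuous map of Polish spaces with dense image. If the image of every non-empty open set is somewhere dense, then $\Phi(\cE)$ is comeager.
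\end{lemma}

\begin{proof}
The preimage of a closed nowhere dense set is closed and has empty interior. Hence preimages of meager sets are meager. If $\cV \subset \cE'$ is open and non-empty, so is $\Phi^{-1}(\cV)$, and Baire's theorem shows that $\Phi(\cE) \cap \cV$ is not meager. The set $\Phi(\cE)$ is analytic, so it has the Baire property. A set with the Baire property which is non-meager in every non-empty open set is comeager.
\end{proof}

\subsection{Malnormal subgroups}

The next proof uses the graphs of Stallings \cite{Stallings}, see also \cite{KM}.

\begin{lemma}\label{lem:malnormal}
For every $N \geq 1$ the words \eqref{eq:words} freely generate a malnormal subgroup $H$ of $F$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the graph with vertices $0,1,\dots,2^{N+1}$, edges $j \to j+1$ labeled $a$, and edges $2^n \to 2^{n+1}$ labeled $b$ for $1 \leq n \leq N$. At each vertex there is at most one incoming and at most one outgoing edge of each label. By attaching trees we can therefore complete $\Theta$ to a covering of the wedge of two circles. The $a$-edges form a spanning tree of $\Theta$, and the corresponding free basis of $\pi_1(\Theta,0)$ is $w_1,\dots,w_N$. So these words are a free basis of $H$, and the covering is the graph of the right action of $F$ on $H \backslash F$.

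Suppose that $1 \neq u \in H \cap g^{-1}Hg$ with $g \notin H$. Then $u$ fixes the distinct cosets $H$ and $Hg$, so a cyclically reduced conjugate of $u$ also fixes two distinct cosets. The two closed paths it labels do not enter the attached trees, and they are at distinct vertices at all times. Together they form a non-trivial reduced closed path in the graph $\Theta'$ whose vertices are the pairs $(j,k)$ of distinct vertices of $\Theta$, and whose edges are the pairs of distinct edges with the same label.

For each $d \neq 0$, the vertices of $\Theta'$ with $j-k = d$ and the $a$-edges between them form a segment, if there are any. Collapse it to a point called $d$. The remaining edges go from $d = 2^n - 2^{n'}$ to $2d$, and $d$ determines the pair $(n,n')$. We obtain a subgraph of the forest on $\Z \setminus \{0\}$ with one edge from each $d$ to $2d$. Thus $\Theta'$ is a forest, a contradiction.
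\end{proof}

\section{Approximate coinduction: definition and main properties}\label{sec:coinduction}

In \S\S\ref{sec:coinduction}--\ref{sec:proof_extension} we fix a malnormal subgroup $H < F$ with free basis $h_1,\dots,h_N$. We let $L$ be the largest length of the reduced words $h_n$.

\subsection{Couplings and their defect}

The group $F$ acts on the right on the set of cosets $H \backslash F$, whose base point is $o = H$. Choose representatives $\sigma(i) \in i$ with $\sigma(o) = 1$, and put
$$c(i,g) = \sigma(i)\, g\, \sigma(ig)^{-1} \in H\,.$$
Then $c(i,gg') = c(i,g)\,c(ig,g')$, and $c(o,h) = h$ for $h \in H$.

Fix a finite set $I \subset H \backslash F$ which contains $o$, $oa$, $ob$, and $og$ for every initial subword $g$ of every $h_n$. For $s \in \{a,b\}$ let $I_s = \{i \in I \,|\, is \in I\}$. Given $\beta \in \Hom(H,G)$, define $p_s, q_s^\beta \colon X^I \to X^{I_s}$ by
$$p_s(y) = (y_i)_{i \in I_s}\,, \qquad q_s^\beta(y) = \big(\beta(c(i,s))\, y_{is}\big)_{i \in I_s}\,.$$

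\begin{defin}
A \tb{coupling} is a probability measure $\lambda$ on $X^I$ whose marginal on each factor is $\mu$. Its \tb{defect} with respect to $\beta$ is
$$\delta(\lambda,\beta) = \max_{s \in \{a,b\}} \big\| (p_s)_*\lambda - (q_s^\beta)_*\lambda \big\|\,.$$
Its \tb{statistics} with respect to $\beta$ and a partition $\cP = \{P_k\}_{k \in \Sigma}$ are
$$\sfM^s_{kl}(\lambda,\beta) = \lambda\big\{y \,|\, y_o \in P_k\,,\ \beta(c(o,s))\,y_{os} \in P_l\big\}\,.$$
\end{defin}

The product coupling $\mu^I$ has defect $0$ for every $\beta$.

\begin{lemma}\label{lem:continuity}
For every coupling $\lambda$ the functions $\sfM^s_{kl}(\lambda,\cdot)$ are continuous on $\Hom(H,G)$. If $\lambda$ is absolutely continuous with respect to $\mu^I$, then $\delta(\lambda,\cdot)$ is continuous too.
\end{lemma}

\begin{proof}
Since the marginals are $\mu$, replacing $\beta$ by $\beta'$ changes $\sfM^s_{kl}$ by at most $\mu\big(\beta(c)^{-1}P_l \triangle \beta'(c)^{-1}P_l\big)$, where $c = c(o,s)$. This proves the first claim.

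The map $i \mapsto is$ is injective. Hence for absolutely continuous $\lambda$ the law of $(y_{is})_{i \in I_s}$ has a density $\rho \in L^1(\mu^{I_s})$. The density of $(q_s^\beta)_*\lambda$ is $\rho \circ \Pi_\beta^{-1}$, where $\Pi_\beta$ acts on the $i$th factor by $\beta(c(i,s))$. When $\rho$ is the indicator function of a product of sets, $\beta \mapsto \rho \circ \Pi_\beta^{-1}$ is continuous into $L^1$ by the definition of the weak topology. Such functions span a dense subspace, and composition with $\Pi_\beta^{-1}$ is an isometry, so the same holds for every $\rho$.
\end{proof}

\subsection{From couplings to actions}

\begin{prop}\label{prop:lifting}
Let $\lambda$ be a coupling, let $\beta \in \Hom(H,G)$, and put $\delta = \delta(\lambda,\beta)$. For every finite partition $\cP$ and every neighborhood of $\beta$, there are $\beta'$ in this neighborhood and $\alpha' \in \Hom(F,G)$ such that
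\begin{align}
d_u\big(\alpha'(h_n),\beta'(h_n)\big) &\leq L\delta && \text{for all } n\,, \label{eq:lift_uniform}\\
\big|\sfm_{kl}(\alpha'(s)) - \sfM^s_{kl}(\lambda,\beta)\big| &\leq \delta && \text{for all } k,l \text{ and } s \in \{a,b\}\,. \label{eq:lift_statistics}
\end{align}
\end{prop}

\begin{proof}
Let $(Z,\zeta)$ be the product of $(X^I,\lambda)$ with $[0,1]$. For $z \in Z$ and $i \in I$ write $z_i$ for the $i$th coordinate. The map $\pi \colon Z \to X$, $\pi(z) = z_o$, is measure-preserving.

\medskip

\noindent\textit{Step 1: an action of $F$ on $Z$.} For $s \in \{a,b\}$, Lemma \ref{lem:matching}(2) gives $\wh\alpha(s) \in \Aut(Z,\zeta)$ with $p_s \circ \wh\alpha(s) = q_s^\beta$ outside a set of measure at most $\delta$. As $F$ is free, this defines an action $\wh\alpha$. For each letter $t \in \{a^{\pm1},b^{\pm1}\}$ we have
\begin{equation}\label{eq:letter}
\big(\wh\alpha(t)z\big)_i = \beta(c(i,t))\, z_{it} \quad \text{whenever } i, it \in I\,,
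\end{equation}
for $z$ outside a set of measure at most $\delta$. For $t = s$ this is the definition. For $t = s^{-1}$ it follows by applying the case $t = s$ to $\wh\alpha(s)^{-1}z$, because $c(is,s^{-1}) = c(i,s)^{-1}$.

Write $h_n = t_1 \cdots t_m$ with $m \leq L$, and set $i_j = o\,t_1 \cdots t_j \in I$ and $z^{(j)} = \wh\alpha(t_{j+1}\cdots t_m)z$. The maps $z \mapsto z^{(j)}$ preserve $\zeta$. So for $z$ outside a set $E_n$ of measure at most $L\delta$, equation \eqref{eq:letter} gives
$$z^{(j-1)}_{i_{j-1}} = \beta(c(i_{j-1},t_j))\, z^{(j)}_{i_j} \quad \text{for } j = 1,\dots,m\,.$$
Here $i_0 = i_m = o$, and the product of the $c(i_{j-1},t_j)$ is $c(o,h_n) = h_n$. Thus
\begin{equation}\label{eq:almost_factor}
\pi \circ \wh\alpha(h_n) = \beta(h_n) \circ \pi \quad \text{on } Z \setminus E_n\,.
\end{equation}

\medskip

\noindent\textit{Step 2: an action of $H$ on $Z$.} Both $\beta(h_n) \circ \pi$ and $\pi$ push $\zeta$ forward to $\mu$. By \eqref{eq:almost_factor} they push its restrictions to $Z \setminus E_n$ and to $Z \setminus \wh\alpha(h_n)E_n$, respectively, to the same measure. Subtracting, we get the same statement for $E_n$ and $\wh\alpha(h_n)E_n$. By Lemma \ref{lem:matching}(1) we can modify $\wh\alpha(h_n)$ on $E_n$ to obtain $\wh\beta_n \in \Aut(Z,\zeta)$ with
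$$\pi \circ \wh\beta_n = \beta(h_n) \circ \pi \quad \text{almost everywhere}\,.$$

\medskip

\noindent\textit{Step 3: return to $X$.} Choose a finite partition $\cQ_0$ such that the given neighborhood contains every $\beta'$ with $\beta'(h_n)A = \beta(h_n)A$ for all $A \in \cQ_0$ and all $n$. Let $\cQ$ be a finite partition refining $\cP$, $\cQ_0$, and all the $\beta(h_n)\cQ_0$. Since $X$ and $Z$ are non-atomic, there is an isomorphism $\theta \colon X \to Z$ with $\theta(A) = \pi^{-1}(A)$ for $A \in \cQ$. Define
$$\alpha'(g) = \theta^{-1}\wh\alpha(g)\,\theta\,, \qquad \beta'(h_n) = \theta^{-1}\wh\beta_n\,\theta\,.$$
Step 2 gives $\wh\beta_n(\pi^{-1}A) = \pi^{-1}(\beta(h_n)A)$, so $\beta'$ lies in the given neighborhood. Inequality \eqref{eq:lift_uniform} holds since $\zeta(E_n) \leq L\delta$. Finally,
$$\sfm_{kl}(\alpha'(s)) = \zeta\big\{z \,|\, z_o \in P_k\,,\ (\wh\alpha(s)z)_o \in P_l\big\}\,,$$
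and \eqref{eq:letter} with $i = o$ gives \eqref{eq:lift_statistics}.
\end{proof}

\subsection{An absolutely continuous coupling}\label{subsec:markov}

This is where malnormality is used.

\begin{prop}\label{prop:coupling}
Let $\alpha_0 \in \Hom(F,G)$ and let $\cP = \{P_k\}_{k \in \Sigma}$ be a finite partition. There are $\beta_0 \in \Hom(H,G)$ and a coupling $\lambda$, absolutely continuous with respect to $\mu^I$, such that
$$\delta(\lambda,\beta_0) = 0 \quad \text{and} \quad \sfM^s_{kl}(\lambda,\beta_0) = \sfm_{kl}(\alpha_0(s))$$
for all $k,l \in \Sigma$ and $s \in \{a,b\}$.
\end{prop}

\begin{proof}
\textit{Step 1: a Markov chain.} View $F$ as the vertex set of the tree with edges $(g,sg)$, $s \in \{a,b\}$. Right multiplications are automorphisms of this labeled tree. For a finite subtree $V$ and $\xi \in \Sigma^V$, give the cylinder $\{x \in \Sigma^F \,|\, x|_V = \xi\}$ the mass
$$\prod_{g \in V} \mu(P_{\xi(g)}) \prod_{\substack{\text{edges } (g,sg)\\ \text{of } V}} \frac{\sfm_{\xi(g)\xi(sg)}(\alpha_0(s))}{\mu(P_{\xi(g)})\,\mu(P_{\xi(sg)})}\,.$$
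Summing over the value at a leaf yields the same formula for the tree without this leaf. So we obtain a probability measure on $\Sigma^F$. It is invariant under the action $(\gamma x)(g) = x(g\gamma)$. The formula also shows the Markov property: given $x|_V$, the restrictions of $x$ to the different components of $F \setminus V$ are independent.

Take the product of this space with $[0,1]$, on which $F$ acts trivially. Identify the product with $(X,\mu)$ so that $\{x(1) = k\}$ becomes $P_k$. We get an action $\alpha \in \Hom(F,G)$ with
\begin{equation}\label{eq:same_statistics}
\sfm_{kl}(\alpha(s)) = \sfm_{kl}(\alpha_0(s))\,.
\end{equation}
Put $\beta_0 = \alpha|_H$.

\medskip

\noindent\textit{Step 2: conditional independence.} Let $K$ be a finite subtree containing $1,h_1,\dots,h_N$, and let $\sfT = KH$. The subtrees $Kh$ and $Kh_nh$ share the vertex $h_nh$, so $\sfT$ is a subtree. Let $\cA$ be the $\sigma$-algebra generated by the coordinates $x(g)$, $g \in \sfT$. If $f$ is $\cA$-measurable, then $f \circ \alpha(\gamma)$ depends only on the coordinates in $\sfT\gamma$. In particular $\cA$ is invariant under $\alpha(H)$. It contains $\cP$.

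If $Hg \neq Hg'$, then $\sfT g \cap \sfT g'$ is finite. Indeed, otherwise for some $\kappa,\kappa' \in K$ the set $\kappa Hg \cap \kappa' Hg'$ would contain two distinct elements $u,u'$. Then $u^{-1}u'$ would be a non-trivial element of $g^{-1}Hg \cap g'^{-1}Hg'$, contrary to malnormality.

We can therefore choose a finite subtree $V$ which meets each of the subtrees $\sfT\sigma(i)$, $i \in I$, and contains their pairwise intersections. A component of $F \setminus V$ has a unique vertex adjacent to $V$. Any $\sfT\sigma(i)$ meeting this component contains that vertex, since it also meets $V$. Hence each component meets at most one of the $\sfT\sigma(i)$. Let $\cC$ be the finite partition of $X$ according to the value of $x|_V$, with null atoms discarded. By the Markov property, the restrictions $x|_{\sfT\sigma(i)}$, $i \in I$, are jointly independent conditionally on each atom of $\cC$.

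\medskip

\noindent\textit{Step 3: the coupling.} For a bounded Borel function $f$ let $\bar f$ be its conditional expectation on $\cA$. For $C \in \cC$ and $i \in I$ define a probability measure $\nu_{C,i}$ on $X$ by
$$\int f \, d\nu_{C,i} = \frac{1}{\mu(C)} \int_C \bar f \circ \alpha(\sigma(i)) \, d\mu\,.$$
We have $\nu_{C,i} \leq \mu/\mu(C)$. Therefore
$$\lambda = \sum_{C \in \cC} \mu(C) \bigotimes_{i \in I} \nu_{C,i}$$
is absolutely continuous with respect to $\mu^I$. By Step 2, for bounded Borel functions $f_i$,
\begin{equation}\label{eq:lambda}
\int \prod_{i \in I} f_i(y_i) \, d\lambda(y) = \int \prod_{i \in I} \bar f_i \circ \alpha(\sigma(i)) \, d\mu\,.
\end{equation}
Taking all but one of the $f_i$ equal to $1$ shows that $\lambda$ is a coupling.

\medskip

\noindent\textit{End of the proof.} Since $\cA$ is invariant under $\alpha(H)$, we have $\overline{f \circ \alpha(h)} = \bar f \circ \alpha(h)$ for $h \in H$. Using \eqref{eq:lambda}, the identity $c(i,s)\sigma(is) = \sigma(i)s$, and the invariance of $\mu$ under $\alpha(s)$, we get
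\begin{align*}
\int \prod_{i \in I_s} f_i\big(\beta_0(c(i,s))\,y_{is}\big)\, d\lambda(y)
&= \int \prod_{i \in I_s} \bar f_i \circ \alpha(\sigma(i)s) \, d\mu\\
&= \int \prod_{i \in I_s} \bar f_i \circ \alpha(\sigma(i)) \, d\mu
= \int \prod_{i \in I_s} f_i(y_i)\, d\lambda(y)\,.
\end{align*}
This says that $\delta(\lambda,\beta_0) = 0$. It remains to check that $\sfM^s_{kl}(\lambda,\beta_0) = \mu(P_k \cap \alpha(s)^{-1}P_l)$, after which \eqref{eq:same_statistics} finishes the proof. If $os \neq o$, this follows from \eqref{eq:lambda}, because $P_k,P_l \in \cA$, $\sigma(o) = 1$, and $c(o,s)\sigma(os) = s$. If $os = o$, then $c(o,s) = s$, and it holds because $y_o$ has law $\mu$.
\end{proof}

\section{Proof of the extension theorem}\label{sec:proof_extension}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Fix $\varepsilon > 0$. By Lemma \ref{lem:small_support} the space $\cE = \Hom(F,G) \times G_\varepsilon^N$ is Polish. Consider the continuous map
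$$\Phi \colon \cE \to G^N = \Hom(H,G)\,, \qquad \Phi(\alpha,r) = \big(r_n\,\alpha(h_n)\big)_{n = 1,\dots,N}\,.$$
It is enough to show that its image is comeager, for we can then take $\cG$ to be the intersection of the images for $\varepsilon = 1,\frac12,\frac13,\dots$ We verify the hypotheses of Lemma \ref{lem:category}.

Apply Proposition \ref{prop:lifting} to an arbitrary $\beta$ and to $\lambda = \mu^I$. Here $\delta = 0$, so $\beta' = \Phi(\alpha',\id)$. Thus $\Phi$ has dense image.

Let $\cO \subset \cE$ be open and non-empty. By Lemma \ref{lem:small_support} it contains a point $(\alpha_0,r)$ with $\mu(\supp r_n) < \varepsilon$ for all $n$. By Lemma \ref{lem:statistics} there are a partition $\cP$ and $\eta > 0$ such that $\cO$ contains every $(\alpha',r') \in \Hom(F,G) \times G^N$ with
\begin{equation}\label{eq:neighborhood}
|\sfm_{kl}(\alpha'(s)) - \sfm_{kl}(\alpha_0(s))| < 2\eta \quad \text{and} \quad d_u(r_n',r_n) \leq L\eta
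\end{equation}
for all $k,l,s,n$. Note that for small $\eta$ the second condition implies $r_n' \in G_\varepsilon$.

Let $\lambda$ and $\beta_0$ be given by Proposition \ref{prop:coupling}, and let $\cV$ be the set of $\beta \in \Hom(H,G)$ such that
$$\delta(\lambda,\beta) < \eta \quad \text{and} \quad |\sfM^s_{kl}(\lambda,\beta) - \sfm_{kl}(\alpha_0(s))| < \eta \quad \text{for all } k,l,s\,.$$
This set contains $\beta_0$, and it is open by Lemma \ref{lem:continuity}. For $\beta \in \cV$ take $\alpha'$ and $\beta'$ as in Proposition \ref{prop:lifting}, and put
$$r_n' = r_n\,\beta'(h_n)\,\alpha'(h_n)^{-1}\,.$$
By \eqref{eq:lift_uniform} and \eqref{eq:lift_statistics} the pair $(\alpha',r')$ satisfies \eqref{eq:neighborhood}, so it lies in $\cO$. Its image under $\Phi$ is the product $r\beta'$ in the group $G^N$. Since $\beta'$ can be taken arbitrarily close to $\beta$, the closure of $\Phi(\cO)$ contains the non-empty open set $r\cV$.
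\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compression}]
By Lemma \ref{lem:malnormal} we may apply Theorem \ref{thm:extension} with $h_n = w_n$. Let $R = (R_1,\dots,R_N)$. The comeager subsets $\cG$ and $R\,\cG$ of $G^N$ intersect, so $R_n = \beta(w_n)\beta'(w_n)^{-1}$ for some $\beta,\beta' \in \cG$. Choose actions $\alpha,\alpha'$ of $F$ approximating $\beta,\beta'$ within $\varepsilon/2$. Since $d_u$ is bi-invariant, we can take $A_1 = \alpha(a)$, $A_2 = \alpha(b)$, $A_3 = \alpha'(a)$, $A_4 = \alpha'(b)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof_main}

From now on $X = \Z_2$. For $\ell \geq 2$ put
$$D_\ell = 2^\ell\Z_2 + \{0,1\}\,.$$
These sets decrease with $\ell$, and $\mu(D_\ell) = 2^{1-\ell}$.

\subsection{Fragmentation}

\begin{lemma}\label{lem:fragmentation}
For every $\ell \geq 2$ there are an integer $N$ and a word $W$ in $N+1$ letters such that every $T \in G$ equals $W(S,R_1,\dots,R_N)$ for some $R_1,\dots,R_N \in G(D_\ell)$.
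\end{lemma}

\begin{proof}
Let $C_j = j + 2^\ell\Z_2$ for $0 \leq j < 2^\ell$, so that $D_\ell = C_0 \cup C_1$. Let $\tau \in G(D_\ell)$ equal $S$ on $C_0$ and $S^{-1}$ on $C_1$. For $0 \leq j \leq 2^\ell-2$ the conjugate $S^j\tau S^{-j}$ exchanges $C_j$ with $C_{j+1}$ and is the identity elsewhere. So for each pair $i<j$ we can fix a word $\rho_{ij}$ in $S,\tau$ which maps $D_\ell$ onto $C_i \cup C_j$.

Let $J$ be an involution. Assign to $x \in X$ the lexicographically first pair $i<j$ with $\{x,Jx\} \subset C_i \cup C_j$. This partitions $X$ into $J$-invariant sets, and so writes $J$ as a product of commuting elements $J_{ij} \in G(C_i \cup C_j)$. Thus
$$J = \prod_{i<j} \rho_{ij}\,R_{ij}\,\rho_{ij}^{-1}\,, \qquad R_{ij} = \rho_{ij}^{-1}J_{ij}\,\rho_{ij} \in G(D_\ell)\,.$$
The right-hand side is a fixed word in $S$, $\tau$, and the $R_{ij}$. The lemma now follows from Theorem \ref{thm:three}, with $\tau$ included among the $R_n$.
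\end{proof}

\subsection{Storing a sequence of involutions}

For $n \geq 2$ put $t_n = 2 \cdot 4^n + 2$ and define a word in two letters by
$$u_n(x,y) = x^{-4^n}\,\big[\,y,\ x^{t_n} y\, x^{-t_n}\big]\, x^{4^n}\,.$$

\begin{lemma}\label{lem:storage}
Let $n_0 \geq 2$ and let $J_n \in G(D_{2n+2})$, $n \geq n_0$, be involutions. There is an involution $U \in G$ with $\mu(\supp U) \leq 4^{1-n_0}$ and
$$u_n(S,U) = J_n \quad \text{for all } n \geq n_0\,.$$
\end{lemma}

\begin{proof}
All indices in this proof are at least $n_0$. Consider the sets
$$E_n = 4^n(1 + 4\Z_2)\,, \qquad E_n' = 4^n(-1+4\Z_2)\,.$$
They are pairwise disjoint and contained in $16\Z_2$. Hence the sets
$$B_n = E_n + \{0,1\} = S^{4^n}D_{2n+2}\,, \qquad B_n' = B_n - t_n = E_n' + \{-2,-1\}$$
are pairwise disjoint too. Their union $\Omega$ has measure $\sum_{n \geq n_0}4^{-n} \leq 4^{1-n_0}$. We claim that
\begin{equation}\label{eq:disjoint}
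(B_k + t_n) \cap \Omega = \emptyset \ \text{ for all } k\,, \qquad (B_k' + t_n) \cap \Omega = \emptyset \ \text{ for } k \neq n\,.
\end{equation}
The elements of $\Omega$ are congruent to $-2,-1,0$, or $1$ modulo $16$, and those of $B_k + t_n$ to $2$ or $3$. This gives the first assertion. Next,
$$B_k' + t_n = (E_k' + 2 \cdot 4^n) + \{0,1\}\,,$$
which can meet $\Omega$ only if $E_k' + 2 \cdot 4^n$ meets some $E_j$. For $k<n$ we have $E_k' + 2 \cdot 4^n = E_k'$. For $k>n$ its elements have odd $2$-adic valuation $2n+1$, whereas those of $E_j$ have valuation $2j$. This proves \eqref{eq:disjoint}.

By Lemma \ref{lem:involution} we can write $S^{4^n}J_nS^{-4^n} = [J_n',J_n'']$ with involutions $J_n',J_n'' \in G(B_n)$. Define
$$U = \begin{cases} J_n' & \text{on } B_n\,, \\ S^{-t_n}J_n''S^{t_n} & \text{on } B_n'\,, \\ \id & \text{on } X \setminus \Omega\,. \end{cases}$$
This is an involution in $G(\Omega)$. The conjugate $U_n = S^{t_n}US^{-t_n}$ equals $J_n''$ on $B_n$, and by \eqref{eq:disjoint} it is the identity on $\Omega \setminus B_n$. Thus $U$ and $U_n$ both preserve each of the sets $B_n$, $\Omega \setminus B_n$, and $X \setminus \Omega$, and on each of the last two one of them is the identity. It follows that $[U,U_n] = [J_n',J_n'']$, that is, $u_n(S,U) = J_n$.
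\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $n_0 \geq 2$ with $4^{1-n_0} < \varepsilon$. We call the integers $n \geq n_0$ \emph{slots}.

\medskip

\noindent\textit{Step 1: choices independent of the $T_m$.} For $m = 1,2,\dots$ in turn we do the following.
\begin{itemize}
\item Reserve the first $15$ slots not yet reserved, and let $\ell_m = 2n+2$, where $n$ is the largest of them.
\item Let $N_m$ and $W_m$ be given by Lemma \ref{lem:fragmentation} for $\ell = \ell_m$.
\item Reserve the next $3N_m$ slots, and let $\ell_m' = 2n+2$, where $n$ is the largest of them.
\end{itemize}
Then $D_{\ell_m} \subset D_{2n+2}$ for the slots $n$ of the first kind, and $D_{\ell_m'} \subset D_{2n+2}$ for those of the second kind. Also $D_{\ell_m'} \subset D_{\ell_m}$.

Group the slots reserved for $m$ into consecutive triples, and attach to a triple $(n,n+1,n+2)$ the word $u_nu_{n+1}u_{n+2}$. Denote the resulting words, in order, by
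$$a_{m,1},\dots,a_{m,5}\,, \qquad b_{m,1},\dots,b_{m,N_m}\,.$$
They are words in the letters $x,y$. For $1 \leq i \leq N_m$ set
$$r_{m,i} = a_{m,5}^{-1}\,b_{m,i}\,a_{m,5}\cdot w_i(a_{m,1},a_{m,2})\,w_i(a_{m,3},a_{m,4})^{-1}\,,$$
and finally
$$v_m(x,y) = W_m(x,r_{m,1},\dots,r_{m,N_m})\,.$$

\medskip

\noindent\textit{Step 2: filling the slots.} Let a sequence $(T_m)$ in $G$ be given. Fix $m$ and drop it from the notation. Write
$$T = W(S,R_1,\dots,R_N)\,, \qquad R_i \in G(D_\ell)\,.$$
By Corollary \ref{cor:compression}, applied to the group $G(D_\ell)$, there are $A_1,\dots,A_4$ and $e_1,\dots,e_N$ in $G(D_\ell)$ with
$$R_i = e_i\, w_i(A_1,A_2)\,w_i(A_3,A_4)^{-1}\,, \qquad \mu(\supp e_i) \leq \mu(D_{\ell'})/N\,.$$
The union of the supports of the $e_i$ is a subset of $D_\ell$ of measure at most $\mu(D_{\ell'})$. Choose $A_5 \in G(D_\ell)$ mapping it into $D_{\ell'}$. Then $A_5e_iA_5^{-1} \in G(D_{\ell'})$ for all $i$.

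By Theorem \ref{thm:three}, each of $A_1,\dots,A_5$ is a product of three involutions in $G(D_\ell)$, and each $A_5e_iA_5^{-1}$ is a product of three involutions in $G(D_{\ell'})$. Assign these involutions, in order, to the slots reserved for $m$.

\medskip

\noindent\textit{End of the proof.} Doing this for every $m$ assigns to each slot $n$ an involution $J_n \in G(D_{2n+2})$. Lemma \ref{lem:storage} gives an involution $U$ with $\mu(\supp U) < \varepsilon$ and $u_n(S,U) = J_n$ for all $n \geq n_0$. For each $m$, in the notation of Step 2, we then have
$$a_{m,j}(S,U) = A_j\,, \qquad b_{m,i}(S,U) = A_5e_iA_5^{-1}\,.$$
Hence $r_{m,i}(S,U) = R_i$, and $v_m(S,U) = T_m$. \qed

\section{Proofs concerning distortion and cost}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:distortion}]
Take the words $v_m$ of Theorem \ref{thm:main} for $\varepsilon = 1$. They do not depend on the sequence $(T_m)$, so $G$ is strongly distorted. They are pairwise distinct, since their values can be prescribed independently, and so their lengths tend to infinity. For the second assertion let $l_m$ be the length of $v_{m+1}$, choose $k_m > \varphi(l_m)$, and apply Theorem \ref{thm:main} to the sequence $T,T^{k_1},T^{k_2},\dots$
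\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
By the Feldman--Moore theorem \cite{FM}, $\cR$ is the orbit relation of a countable subgroup $\Gamma_0 < G$. Theorem \ref{thm:main} gives, inductively, involutions $U_j$ with $\mu(\supp U_j) < 2^{-j}$ such that
$$\Gamma_j := \langle S,U_j\rangle \supset \Gamma_{j-1} \quad \text{for } j \geq 1\,.$$
Let $\cR'$ be the orbit relation of the countable group $\bigcup_j \Gamma_j$. It contains $\cR$ up to a null set. It is ergodic and has infinite classes, because it contains the orbits of $S$. In particular its cost is at least $1$. For every $k$ it is generated by $S$ together with the restrictions of the $U_j$, $j>k$, to their supports. So its cost is at most $1 + 2^{-k}$ for every $k$, and therefore equals $1$.
\end{proof}

\begin{thebibliography}{CHMSS22}

\bibitem[Avi08]{Avila} A.~Avila, \emph{Distortion elements in $\mathrm{Diff}^\infty(\R/\Z)$}, arXiv:0808.2334.

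\bibitem[Bow10]{Bowen} L.~Bowen, \emph{Non-abelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula}, Ergodic Theory Dynam. Systems \textbf{30} (2010).

\bibitem[CF06]{CF} D.~Calegari and M.~H.~Freedman, \emph{Distortion in transformation groups}, with an appendix by Y.~de Cornulier, Geom. Topol. \textbf{10} (2006).

\bibitem[CHMSS22]{CGHMSS} D.~Cristofaro-Gardiner, V.~Humili\`ere, C.~Y.~Mak, S.~Seyfaddini, and I.~Smith, \emph{Subleading asymptotics of link spectral invariants and homeomorphism groups of surfaces}, arXiv:2206.10749.

\bibitem[DHU08]{DHU} M.~Droste, W.~C.~Holland, and G.~Ulbrich, \emph{On full groups of measure-preserving and ergodic transformations with uncountable cofinalities}, Bull. Lond. Math. Soc. \textbf{40} (2008).

\bibitem[Fat78]{Fathi} A.~Fathi, \emph{Le groupe des transformations de $[0,1]$ qui pr\'eservent la mesure de Lebesgue est un groupe simple}, Israel J. Math. \textbf{29} (1978).

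\bibitem[FM77]{FM} J.~Feldman and C.~C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras.~I}, Trans. Amer. Math. Soc. \textbf{234} (1977).

\bibitem[Gab00]{Gaboriau} D.~Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. \textbf{139} (2000).

\bibitem[Gal95]{Galvin} F.~Galvin, \emph{Generating countable sets of permutations}, J. London Math. Soc. (2) \textbf{51} (1995).

\bibitem[HNN49]{HNN} G.~Higman, B.~H.~Neumann, and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{24} (1949).

\bibitem[KM02]{KM} I.~Kapovich and A.~Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra \textbf{248} (2002).

\bibitem[Kec95]{Kechris_DST} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Kec10]{Kechris_global} A.~S.~Kechris, \emph{Global aspects of ergodic group actions}, Mathematical Surveys and Monographs 160, Amer. Math. Soc., 2010.

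\bibitem[Kin00]{King} J.~L.~King, \emph{The generic transformation has roots of all orders}, Colloq. Math. \textbf{84/85} (2000).

\bibitem[LRM18]{LRM} F.~Le Roux and K.~Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem[Lev95]{Levitt} G.~Levitt, \emph{On the cost of generating an equivalence relation}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem[Mau81]{Scottish} R.~D.~Mauldin (ed.), \emph{The Scottish Book}, Birkh\"auser, 1981.

\bibitem[Mel14]{Melleray} J.~Melleray, \emph{Extensions of generic measure-preserving actions}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[MT13]{MT} J.~Melleray and T.~Tsankov, \emph{Generic representations of abelian groups and extreme amenability}, Israel J. Math. \textbf{198} (2013).

\bibitem[Mil10]{Militon} E.~Militon, \emph{\'El\'ements de distorsion du groupe des diff\'eomorphismes isotopes \`a l'identit\'e d'une vari\'et\'e compacte}, arXiv:1005.1765.

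\bibitem[Mil04]{Miller} B.~D.~Miller, \emph{Full groups, classification, and equivalence relations}, Ph.D. thesis, University of California, Berkeley, 2004.

\bibitem[NN59]{NN} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959).

\bibitem[Rok49]{Rokhlin} V.~A.~Rokhlin, \emph{On the fundamental ideas of measure theory}, Mat. Sbornik \textbf{25} (1949); Amer. Math. Soc. Translation no.~71 (1952).

\bibitem[Ryz85]{Ryzhikov_85} V.~V.~Ryzhikov, \emph{Representation of transformations preserving the Lebesgue measure in the form of a product of periodic transformations}, Mat. Zametki \textbf{38} (1985).

\bibitem[Ryz93]{Ryzhikov_93} V.~V.~Ryzhikov, \emph{Factorization of an automorphism of a complete Boolean algebra into a product of three involutions}, Mat. Zametki \textbf{54} (1993).

\bibitem[Sta83]{Stallings} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983).

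\end{thebibliography}

\end{document}
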